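\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Card}{\mathsf{Card}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\UD}{\mathbb D}
\newcommand{\UH}{\mathbb H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\hS}{\widehat{\mathfrak S}}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\T}{\mathrm T}
\newcommand{\di}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\let\le=\leqslant
\let\ge=\geqslant
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
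\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[A criterion for parametric representation]{A criterion for parametric representation of semigroups of holomorphic self-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Loewner's theorem, the semigroup of normalized conformal self-maps of the unit disk is the reachable set of the system
$$\frac{\di w_t}{\di t}=G_t\circ w_t,\qquad w_0=\id,$$
controlled by its own infinitesimal generators. We give a criterion for a semigroup of holomorphic self-maps to have this property. A closed semigroup with a common fixed point has it if and only if its group of units is connected and it contains no irreducible elements. The criterion extends to non-closed semigroups defined by boundary regular fixed points, and it holds in every bounded complete hyperbolic domain of $\C^d$. A second criterion covers all closed semigroups. This answers a question of Gumenyuk. We also show that univalence is far from being sufficient.
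\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Loewner's parametric method describes a non-linear object by means of a convex one. The object is the semigroup $\fU_0$ of univalent self-maps $\varphi$ of the unit disk $\UD$ with $\varphi(0)=0$, $\varphi'(0)>0$. It coincides with the set of all maps $\varphi_{s,t}$ obtained by solving
\begin{equation}\label{ODE}
\frac{\di}{\di t}\varphi_{s,t}(z)=G_t\big(\varphi_{s,t}(z)\big),\quad t\ge s;\qquad \varphi_{s,s}(z)=z,
\end{equation}
where the controls $G_t$ range over the convex cone of generators of one-parameter semigroups in $\fU_0$; see \cite{Lo23,Pom}. A semigroup for which the analogous statement holds is said to \textsl{admit Loewner-type parametric representation} (Definition~\ref{D_LPR}).

Loewner went on to study this property for totally positive matrices and for monotone matrix functions \cite{Lo55,Lo63}. It was established for several semigroups of conformal maps by Goryainov \cite{Go86,Go15} and by Goryainov and Ba \cite{GB}, and for univalent maps with finitely many boundary regular fixed points by Gumenyuk \cite{G1,G2}. Each of these proofs is built for the semigroup at hand. Gumenyuk \cite[Sect.\,1]{G1} raised the general question of how to decide whether a given semigroup can be recovered from its generators, and suggested \cite[Sect.\,6]{G1} that univalence together with some topological condition might suffice. Our purpose is to answer this question.

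We work in a bounded domain $D\subset\C^d$ that is complete in the Kobayashi distance, with a base point $z_0$. Any bounded convex domain will do. Let $\fN\subset\Hol(D,D)$ consist of the maps whose Jacobian does not vanish identically; for $D=\UD$ these are the non-constant maps. A \textsl{semigroup} is a set $\fS\subset\fN$ that contains $\id$ and is stable under composition. Since solutions of \eqref{ODE} are injective, nothing is lost by staying in $\fN$. We call $\fS$ \textsl{closed} if it is relatively closed in $\fN$ for locally uniform convergence. Semigroups with boundary fixed points are usually not closed, so we use a wider class.

\begin{definition}
A semigroup $\fS$ is \textsl{tame} if there is a function $\lambda:\fS\to[0,+\infty)$ such that $\lambda(\psi\circ\chi)=\lambda(\psi)+\lambda(\chi)$ and all the sets $\{\lambda\le c\}$ are relatively closed in $\fN$.

A \textsl{unit} of $\fS$ is an element invertible in $\fS$. A non-unit is \textsl{irreducible} if it is not a composition of two non-units of $\fS$.

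We call $\fS$ \textsl{proper} if for each $\varphi\in\fS$ there is a compact set $K\subset D$ such that, whenever $\varphi=\psi\circ\chi$ with $\psi,\chi\in\fS$, some unit maps $\chi(z_0)$ into $K$.
\end{definition}

Closed semigroups are tame, with $\lambda=0$. Semigroups with a common fixed point in $D$ are proper. Boundary normalizations are discussed in Example~\ref{E_tame}. Our main result is as follows.

\begin{theorem}\label{T_main}
A tame proper semigroup admits Loewner-type parametric representation if and only if its group of units is connected and it has no irreducible elements.
\end{theorem}

So instead of constructing an absolutely continuous family through a given map, it is enough to split the map once. Univalence is not assumed: it is part of the conclusion. When irreducible elements are present, they account for everything that the differential equation misses.

\begin{theorem}\label{T_structure}
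Every element of a tame proper semigroup $\fS$ is a limit of finite compositions of units, irreducible elements, and members of one-parameter semigroups contained in $\fS$.
\end{theorem}

Neither tameness nor properness can be omitted from Theorem~\ref{T_main}; see Example~\ref{E_sharp}. There is, however, a criterion that does not need properness. We say that a factorization $\varphi=\varphi_N\circ\dots\circ\varphi_1$ \textsl{stays in} $K$ if $(\varphi_j\circ\dots\circ\varphi_1)(z_0)\in K$ for $0\le j\le N$. Call $\varphi\in\fS$ \textsl{infinitely factorizable} if there is a compact set $K\subset D$ such that, for every neighbourhood $V$ of $\id$, some factorization of $\varphi$ into elements of $\fS\cap V$ stays in $K$.

\begin{theorem}\label{T_general}
A tame semigroup, in particular a closed one, admits Loewner-type parametric representation if and only if all its elements are infinitely factorizable.
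\end{theorem}

Along the way we settle a conjecture from \cite[Sect.\,2.2]{G1}, that condition LPR2 of Definition~\ref{D_LPR} implies LPR1. It is true for tame semigroups (Theorem~\ref{T_fields}) and false in general (Example~\ref{E_LPR}).

The next result shows how far univalence is from being sufficient. Call $\fS\subset\fU_0$ \textsl{finitely determined} if, for some $N$, membership of $\varphi\in\fU_0$ in $\fS$ depends only on $\varphi'(0),\dots,\varphi^{(N)}(0)$.

\begin{theorem}\label{T_rigid}
Let $\fS\subset\fU_0$ be a closed finitely determined semigroup that contains a map with relatively compact image. If $\fS$ admits Loewner-type parametric representation, then $\fS=\fU_0$.
\end{theorem}

For instance, $\{\varphi\in\fU_0:\varphi''(0)=0\}$ has no such representation, although it is closed and contractible (use the homotopy $\varphi(rz)/r$).

We give three applications of Theorem~\ref{T_main}. The first is a Lie correspondence. Call a closed convex cone $W$ of generators vanishing at $z_0$ \textsl{admissible} if those of its elements that generate automorphisms form the Lie algebra of a compact connected group of automorphisms preserving $W$.

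\begin{corollary}\label{C_Lie}
Passing to the cone of generators is a bijection from the closed semigroups that fix $z_0$, have connected group of units and have no irreducible elements, onto the admissible cones.
\end{corollary}

The second is a chordal counterpart of the results of \cite{G1,G2}. Let $\fC$ be the semigroup of univalent self-maps of $\UH:=\{\Im z>0\}$ with the hydrodynamic normalization
\begin{equation}\label{hydro}
\varphi(z)=z+\int_\R\frac{\di\mu_\varphi(x)}{x-z},\qquad \mu_\varphi\ge0,\quad\mu_\varphi(\R)<+\infty.
\end{equation}

\begin{corollary}\label{C_chordal}
For any non-empty finite set $F\subset\R$, the semigroup $\fC[F]$ of all $\varphi\in\fC$ having a boundary regular fixed point at each point of $F$ admits Loewner-type parametric representation.
\end{corollary}

The third uses the criterion in the opposite direction. It explains the known failure of Loewner's theorem in higher dimension by a phenomenon that does not occur in the plane.

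\begin{corollary}\label{C_ball}
Let $\mathbb B$ be the unit ball of $\C^d$, $d\ge2$. There is a domain $\Omega\subsetneq\mathbb B$ biholomorphic to $\mathbb B$ such that no domain strictly between $\Omega$ and $\mathbb B$ is biholomorphic to $\mathbb B$.
\end{corollary}

Several ideas are borrowed. Theorems~\ref{T_main}--\ref{T_general} are modelled on Khinchin's factorization theorems for probability laws, see \cite{LO}, and on the work of Goodman \cite{Goo} and Johansen \cite{Joh} on stochastic matrices. Maximal chains are used as in Koch's arc theorem \cite{Koch}. The use of a functional that is positive on the tangent cone modulo its edge comes from the theory of Lie semigroups \cite{HHL}. Lemma~\ref{L_Cartan} rests on an iteration argument of H.~Cartan \cite{Car}. Lemma~\ref{L_product} and the convexity of the cone of generators are variants of known product formulas \cite{RS,AB}. The main step is Proposition~\ref{P_rect}: after inserting units, fine factorizations have uniformly bounded total length. It replaces the natural time $-\log\varphi'(0)$ of the classical theory, which a general semigroup does not have.

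Sect.\,\ref{S_prelim} contains background material. In Sect.\,\ref{S_reduction} we give examples and reduce the problem to closed semigroups. Sect.\,\ref{S_evol} describes the evolution families that lie in a tame semigroup. The results above are proved in Sect.\,\ref{S_proofs}, and Sect.\,\ref{S_open} poses a question.

\section{Preliminaries}\label{S_prelim}
\subsection{Holomorphic self-maps}
Fix a closed ball $B$ centred at $z_0$ such that the concentric closed ball $3B$ lies in $D$. Let $E$ be the real Banach space of continuous maps $B\to\C^d$ holomorphic in the interior. We write
$$\|u\|_K:=\max_K|u|,\qquad \|u\|:=\|u\|_B,\qquad [\varphi]:=\|\varphi-\id\|.$$
By Vitali's theorem, $\|\cdot\|$ induces the usual topology on $\Hol(D,D)$. Closed balls of the Kobayashi distance $k_D$ are compact, so for compact $K,K'\subset D$,
\begin{equation}\label{taut}
\{\varphi\in\Hol(D,D):\varphi(K)\cap K'\ne\emptyset\}\quad\text{is compact.}
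\end{equation}
We have $k_D(\varphi(w),z)\le k_D(w,z)+k_D(\varphi(z),z)$ for any self-map $\varphi$. Hence there is $\eps_0>0$ such that
\begin{equation}\label{kob}
k_D\big((\varphi_N\circ\dots\circ\varphi_1)(z),z\big)\le C\sum[\varphi_j]\quad\text{if $z\in B$ and all $[\varphi_j]\le\eps_0$.}
\end{equation}
Since $D$ is bounded, $|z-w|\le Ck_D(z,w)$. So for some $C_0\ge1$ and arbitrary self-maps,
\begin{equation}\label{subadd}
[\varphi_N\circ\dots\circ\varphi_1]\le C_0\sum[\varphi_j].
\end{equation}

The set $\fN$ is open in $\Hol(D,D)$, and $\psi\circ\chi\in\fN$ exactly when $\psi,\chi\in\fN$. The identity theorem gives the \textsl{cancellation law}: if $\psi_1\circ\chi=\psi_2\circ\chi$ and $\chi\in\fN$, then $\psi_1=\psi_2$. In particular, $\psi\circ\chi=\id$ implies $\chi\circ\psi=\id$, so factors of a unit are units.

\begin{result}[H.~Cartan; see \cite{Car,Nar}]\label{T_Cartan}
The group $\Aut(D)$ is closed in $\Hol(D,D)$. It is a Lie group whose one-parameter subgroups are the flows of complete holomorphic vector fields. If $\varphi\in\Hol(D,D)$ fixes $z_0$, then $|\det\varphi'(z_0)|\le1$, with equality exactly for automorphisms.
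\end{result}

If $\fS$ is tame, $\lambda$ vanishes on the group of units $H$. Thus $H$ is a closed subgroup of $\Aut(D)$, and hence a Lie group. Its identity component is denoted by $H_0$.

For $D=\UD$ we use the following facts; see \cite[Sect.\,2.1 and Lemma~5.1]{G1}. A point $\sigma\in\partial\UD$ is a \textsl{boundary regular fixed point} (BRFP) of $\varphi$ with angular derivative $\varphi'(\sigma)\le A$ if and only if
\begin{equation}\label{Julia}
\frac{|\sigma-\varphi(z)|^2}{1-|\varphi(z)|^2}\le A\,\frac{|\sigma-z|^2}{1-|z|^2}\qquad\text{for all }z\in\UD.
\end{equation}
The product of the derivatives at two distinct BRFPs is at least $1$. So is the derivative at any BRFP other than the Denjoy--Wolff point. Finally, $\sigma$ is a regular contact point of $\psi\circ\chi$ (that is, a point with unimodular angular limit and finite angular derivative) if and only if $\sigma$ is such a point for $\chi$ and $\chi(\sigma)$ is such a point for $\psi$. The chain rule then holds.

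\subsection{Parametric representation and evolution families}
A \textsl{generator} is a field $G\in\Hol(D,\C^d)$ whose flow $\exp(tG)$ is defined on $D$ for all $t\ge0$. We let $\T\fS$ be the set of generators with $\exp(tG)\in\fS$ for all $t\ge0$.

A \textsl{Herglotz vector field} \cite{BCM,AB} is a family $(G_t)_{t\ge0}$ such that $G_t$ is a generator for a.e.~$t$, $G_t(z)$ is measurable in $t$, and $\|G_t\|_K$ is locally integrable for each compact $K\subset D$. The solutions $\varphi_{s,t}$ of \eqref{ODE} then exist on $D$ for all $t\ge s\ge0$; this is also a case of Proposition~\ref{P_cone}(iv) below. They are injective and continuous in $(s,t)$, and they form the \textsl{evolution family} of the field.

\begin{definition}[\cite{G1}]\label{D_LPR}
A semigroup $\fS$ \textsl{admits Loewner-type parametric representation} if some convex cone $\cM$ of Herglotz vector fields satisfies:
\begin{itemize}
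\item[LPR1.] each field in $\cM$ has $G_t\in\T\fS$ for a.e.~$t$;
\item[LPR2.] the evolution family of each field in $\cM$ lies in $\fS$;
\item[LPR3.] these evolution families cover $\fS$.
\end{itemize}
\end{definition}

Put $X_\theta(z):=-z(e^{i\theta}+z)/(e^{i\theta}-z)$. For a Lipschitz function $\theta:[0,T]\to\R$, let $\Phi_\theta:=\varphi_{0,T}$ be the solution of \eqref{ODE} in $\UD$ with $G_t=X_{\theta(t)}$.

\begin{result}[see \cite{Pom,MR}]\label{T_Loewner}
The cone $\T\fU_0$ is the closed convex cone spanned by the fields $X_\theta$, and every element of $\fU_0$ is obtained from \eqref{ODE} with controls in this cone. The maps $\Phi_\theta$ are dense in $\fU_0$. For $T>0$, the image of $\Phi_\theta$ is $\UD$ minus a Jordan arc that meets $\partial\UD$ only at one endpoint.
\end{result}

\section{The class of semigroups and reduction to the closed case}\label{S_reduction}
For a finite set $F\subset\partial\UD$, let $\fP[F]$ consist of the non-constant self-maps of $\UD$ with a BRFP at each point of $F$. For $\tau\in\overline\UD\setminus F$, let $\fP_\tau[F]$ consist of $\id$ and the maps in $\fP[F]$ with Denjoy--Wolff point $\tau$. Their univalent elements form the semigroups $\fU[F]$ and $\fU_\tau[F]$ of \cite{G1}.

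\begin{example}\label{E_tame}
Put $\lambda(\varphi):=\sum_{\sigma\in F}\log\varphi'(\sigma)$. This function is additive, and it is non-negative on $\fP_\tau[F]$ and, if $\Card(F)\ne1$, on $\fP[F]$. Along a convergent sequence each summand is bounded below, by \eqref{Julia} with $z=0$. So if $\lambda$ is bounded, all summands are bounded and we can pass to the limit in \eqref{Julia}. Hence these semigroups are tame. So is $\fC$, with $\lambda(\varphi)=\mu_\varphi(\R)$, by Helly's theorem. The intersection of two tame semigroups is tame: add the two functions $\lambda$.

Every subsemigroup of $\fP_\tau[F]$ with $\tau\in\partial\UD$ and $F\neq\emptyset$ is proper. Indeed, if $\varphi=\psi\circ\chi$, then $\chi'(\tau)\le1$ and $\chi'(\sigma)\le\varphi'(\sigma)$ for $\sigma\in F$. So $\chi(0)$ lies in the intersection of two fixed horodisks at distinct points. The same holds in $\fP[F]$ if $\Card(F)\ge3$, since the sums of two of the numbers $\log\chi'(\sigma)$ are bounded on both sides. In $\fU[\{\sigma_1,\sigma_2\}]$ a unit makes $\chi'(\sigma_1)=1$, and the same argument applies. Finally, a semigroup whose units act transitively on $D$ is proper.
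\end{example}

\begin{example}\label{E_sharp}
The maps $e^{-q}z$ with rational $q\ge0$ form a proper semigroup in $\UD$. The translations $z+w$ with $w\in i\mathbb Z+(1+i\sqrt2)\mathbb Z$ and $\Im w\ge0$ form a closed semigroup in $\UH$. Both have trivial group of units and no irreducible elements; in the second case this is because the numbers $\Im w$ are dense in $[0,+\infty)$. Being countable, neither admits Loewner-type parametric representation.
\end{example}

\begin{lemma}\label{L_triples}
Let $\fS$ be tame, $\varphi\in\fS$, and let $K\subset D$ be compact. The set of triples $(\psi,\alpha,\chi)\in\fS^3$ with
$$\psi\circ\alpha\circ\chi=\varphi,\qquad\chi(z_0)\in K,\qquad\alpha(\chi(z_0))\in K$$
is compact, and $\lambda(\alpha)$ is continuous on it.
\end{lemma}
\begin{proof}
By \eqref{taut}, any sequence of such triples has a subsequence converging in $\Hol(D,D)^3$. The limits compose to $\varphi$, so they lie in $\fN$. They lie in $\fS$ because $\lambda\le\lambda(\varphi)$ on all factors. The functions $\lambda(\psi)$, $\lambda(\alpha)$, $\lambda(\chi)$ are lower semicontinuous and have constant sum, so they are continuous.
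\end{proof}

Let $\cK(\varphi,K)$ be the compact set of middle terms $\alpha$. Given maps $\varphi_1,\dots,\varphi_N$, we write $\varphi_{(a,b]}:=\varphi_b\circ\dots\circ\varphi_{a+1}$ for $0\le a\le b\le N$, with $\varphi_{(a,a]}:=\id$. If a factorization of $\varphi$ stays in $K$, then all $\varphi_{(a,b]}$ belong to $\cK(\varphi,K)$.

A tame semigroup becomes closed when one variable is added. Let $(\varphi,c)$ denote the self-map $(z,\zeta)\mapsto(\varphi(z),e^{-c}\zeta)$ of $D\times\UD$, take $(z_0,0)$ as the base point, and put
$$\hS:=\{(\varphi,c):\varphi\in\fS,\ c\ge\lambda(\varphi)\}.$$

\begin{lemma}\label{L_lift}
If $\fS$ is tame, then $\hS$ is a closed semigroup whose units are the maps $(h,0)$, $h\in H$. Moreover:
\begin{itemize}
\item[(i)] if $\fS$ is proper, so is $\hS$;
\item[(ii)] if $(\varphi,c)$ is irreducible, so is $\varphi$;
\item[(iii)] if $\varphi$ is infinitely factorizable, so is $(\varphi,\lambda(\varphi))$;
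\item[(iv)] $\T\hS$ consists of the fields $(G(z),-c\zeta)$ with $G\in\T\fS$ and $c\ge\lambda(\exp G)$.
\end{itemize}
\end{lemma}
\begin{proof}
If $(\varphi_\nu,c_\nu)$ has a non-degenerate limit, then $c_\nu\to c<+\infty$ and $\varphi_\nu\to\varphi\in\fN$, so $\varphi\in\fS$ and $\lambda(\varphi)\le c$. The description of the units and (i) are immediate.

If $c>c'>\lambda(\varphi)$, then $(\varphi,c)=(\varphi,c')\circ(\id,c-c')$ is reducible. Factorizations of $\varphi$ lift to factorizations of $(\varphi,\lambda(\varphi))$. This gives (ii). By Lemma~\ref{L_triples}, $\lambda(\alpha)\to0$ as $\alpha\to\id$ in $\cK(\varphi,K)$, which gives (iii). For (iv), note that $t\mapsto\lambda(\exp tG)$ is additive and non-negative, hence linear.
\end{proof}

\section{Evolution families in tame semigroups}\label{S_evol}
For a tame semigroup, let $\cM_\fS$ be the set of Herglotz vector fields such that $G_t\in\T\fS$ for a.e.~$t$ and $t\mapsto\lambda(\exp G_t)$ has a locally integrable majorant. The following theorem is a general counterpart of \cite[Theorem~1.1]{BCDG}, which concerns BRFPs.

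\begin{theorem}\label{T_fields}
Let $\fS$ be tame. Then $\cM_\fS$ is a convex cone, and a Herglotz vector field belongs to $\cM_\fS$ if and only if its evolution family lies in $\fS$. In particular, LPR2 implies LPR1.
\end{theorem}

The proof needs some estimates near the identity.

\begin{lemma}\label{L_Cartan}
For each compact $K\subset D$ there is $C_K$ such that $\|\varphi-\id\|_K\le C_K[\varphi]$ for all $\varphi\in\Hol(D,D)$. Consequently, $\|G\|_K\le C_K\|G\|$ for all generators $G$.
\end{lemma}
\begin{proof}
Let the closed $r$-neighbourhood $K_r$ of $K$ lie in $D$. Choose $\eta>0$ such that $[\alpha]\le\eta$ implies $\|\alpha-\id\|_K\le r$ and $|\alpha'-I|\le\frac12$ on $K_r$. As $D$ is bounded, we may assume $0<C_0[\varphi]\le\eta$. Put $q:=\lfloor\eta/(C_0[\varphi])\rfloor$. By \eqref{subadd}, the iterates satisfy $[\varphi^j]\le\eta$ for $j\le q$. Hence for $z\in K$ and $0\le j<q$,
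$$\big|\varphi^{j}(\varphi(z))-\varphi^j(z)-(\varphi(z)-z)\big|\le\tfrac12|\varphi(z)-z|.$$
Summation gives $\frac q2|\varphi(z)-z|\le|\varphi^q(z)-z|\le r$. Thus $\|\varphi-\id\|_K\le4rC_0[\varphi]/\eta$.
\end{proof}

It follows that composition is additive to first order:
\begin{equation}\label{add}
\Big\|\varphi_{(0,N]}-\id-\sum(\varphi_j-\id)\Big\|\le C\Big(\sum[\varphi_j]\Big)^2.
\end{equation}
Indeed, $\varphi_{(0,N]}-\id=\sum(\varphi_j-\id)\circ\varphi_{(0,j-1]}$, and $\varphi_j-\id$ has Lipschitz constant $O([\varphi_j])$ on $2B$. So \eqref{add} follows from \eqref{subadd} if $\sum[\varphi_j]$ is small, and it is trivial otherwise. In the same way, solutions of \eqref{ODE} satisfy
\begin{equation}\label{addc}
\Big\|\varphi_{s,t}-\id-\int_s^tG_u\,\di u\Big\|\le C\Big(\int_s^t\|G_u\|\,\di u\Big)^2.
\end{equation}

\begin{lemma}\label{L_product}
For each $\nu\in\mathbb N$, let $0=t_0<\dots<t_N=T$ be a partition and let $\psi_1,\dots,\psi_N$ be self-maps of $D$ with $[\psi_j]\le A(t_j-t_{j-1})$. Suppose that $A$ and $T$ are fixed and that the mesh tends to $0$. Put $G^\nu_t:=(\psi_j-\id)/(t_j-t_{j-1})$ on $[t_{j-1},t_j)$. Then, along a subsequence,
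$$\int_0^tG^\nu_u\,\di u\to\int_0^tG_u\,\di u\quad(0\le t\le T),\qquad \psi_{(0,N]}\to\varphi_{0,T}\in\fN$$
locally uniformly in $D$. Here $G_t(z)$ is holomorphic in $z$, measurable in $t$ and bounded on compact sets, and the solution $\varphi_{0,t}$ of \eqref{ODE} exists on $D$ for $t\le T$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L_Cartan}, the fields $G^\nu_t$ are uniformly bounded and uniformly Lipschitz on compact sets. So their primitives in $t$ converge along a subsequence to a function that is holomorphic in $z$ and Lipschitz in $t$. For $t$ outside a null set, this function is differentiable in $t$ at a countable dense set of points $z$, and hence locally uniformly by Vitali's theorem. Let $G_t$ be its derivative.

Fix $z\in D$ and put $w^\nu(t):=\psi_{(0,j]}(z)$, where $j$ is the largest index with $t_j\le t$. By \eqref{kob}, these points lie in a fixed compact set for large $\nu$, and
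$$w^\nu(t)=z+\int_0^tG^\nu_u(w^\nu(u))\,\di u+o(1).$$
By the Arzel\`a--Ascoli theorem, every subsequence of $(w^\nu)$ has a uniform limit point $w$. Approximating $w$ by a fixed step function and using the uniform Lipschitz bound, we get $w(t)=z+\int_0^tG_u(w(u))\,\di u$. Solutions of this equation are unique in both directions of time. Therefore $\psi_{(0,N]}$ converges pointwise, and so locally uniformly, to the injective map $\varphi_{0,T}$.
\end{proof}

\begin{proposition}\label{P_cone}
Let $\fS$ be closed and $W:=\T\fS$.
\begin{itemize}
\item[(i)] If $\varphi_\nu\in\fS$, $s_\nu\to0^+$ and $(\varphi_\nu-\id)/s_\nu\to G$ in $E$, then $G\in W$.
\item[(ii)] $W$ is a closed convex cone in $E$, and $\{G\in W:\|G\|\le1\}$ is compact.
\item[(iii)] For each compact $K\subset D$, as $\psi\to\id$ in $\fS$,
$$\inf_{Y\in W}\|\psi-\id-Y\|=o([\psi]),\qquad\inf_{Y\in W}\|\psi-\exp Y\|_K=o([\psi]).$$
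\item[(iv)] If a Herglotz vector field takes values in $W$ for a.e.~$t$, then its evolution family exists and lies in $\fS$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) By Lemma~\ref{L_Cartan} and Vitali's theorem, the convergence is locally uniform in $D$. Apply Lemma~\ref{L_product} to $\lceil T/s_\nu\rceil$ copies of $\varphi_\nu$ and the uniform partition. We find that $\exp(TG)$ exists and lies in $\fS$.

(ii) For $G_1,G_2\in W$, apply (i) to $\exp(sG_1)\circ\exp(sG_2)$ and use \eqref{add}; this gives $G_1+G_2\in W$. If $W\ni G_\nu\to G$, apply (i) to $\exp(G_\nu/\nu)$ and use \eqref{addc}. Compactness follows from Lemma~\ref{L_Cartan} and Montel's theorem.

(iii) Let $\id\ne\psi_\nu\to\id$. By Lemma~\ref{L_Cartan} and (i), a subsequence of $(\psi_\nu-\id)/[\psi_\nu]$ converges locally uniformly to some $G\in W$. Along it, take $Y:=[\psi_\nu]G$.

(iv) It suffices to consider $\varphi_{0,T}$. Using $\int_0^t(1+\|G_u\|)\,\di u$ as the new time, we may assume $\|G_t\|\le1$. By (ii), $\psi_j:=\exp\int_{t_{j-1}}^{t_j}G_u\,\di u$ belongs to $\fS$. Apply Lemma~\ref{L_product}; by \eqref{addc}, the limit field is the given one.
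\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_fields}]
By Lemma~\ref{L_lift}(iv), $\cM_\fS$ consists of the first components of Herglotz vector fields with values in $\T\hS$. Proposition~\ref{P_cone} for $\hS$ shows that $\cM_\fS$ is a convex cone and that its evolution families lie in $\fS$.

Conversely, let $(\varphi_{s,t})\subset\fS$. The function $\Lambda(t):=\lambda(\varphi_{0,t})$ is non-decreasing, so $\Lambda'$ exists a.e.\ and is locally integrable. Suppose $\Lambda'(t)$ exists and $t$ is a Lebesgue point of $u\mapsto G_u$ for the norm $\|\cdot\|_{2B}$. Then $(\varphi_{t,t+s}-\id)/s\to G_t$ in $E$ as $s\to0^+$. Proposition~\ref{P_cone}(i), applied to $\big(\varphi_{t,t+s},\Lambda(t+s)-\Lambda(t)\big)\in\hS$, gives $G_t\in\T\fS$ and $\lambda(\exp G_t)\le\Lambda'(t)$.
\end{proof}

\begin{example}\label{E_LPR}
Remove from $\fU_0$ all the radial slit maps $\exp(TX_\theta)$, $T>0$, $\theta\in\R$. The only factors of such a map in $\fU_0$ are the maps $\exp(tX_\theta)$, $0\le t\le T$. Hence what remains is a semigroup $\fS$. For the same reason, the cone of fields $G_t=cX_t$, $c\ge0$, satisfies LPR2. It violates LPR1, since no $X_t$ belongs to $\T\fS$.
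\end{example}

\section{Proof of the main results}\label{S_proofs}
\subsection{Lemmas}
In this subsection $\fS$ is closed and $W:=\T\fS$. The Lie algebra of $H$ is the finite-dimensional space $\fh:=W\cap(-W)$. Fix a continuous linear projection $P:E\to\fh$, and call $\beta\in\fS$ \textsl{horizontal} if $P(\beta-\id)=0$.

\begin{lemma}\label{L_horizontal}
There are $\delta,C>0$ and a continuous linear functional $\ell:E\to\R$ such that:
\begin{itemize}
\item[(i)] each $\alpha\in\fS$ with $[\alpha]\le\delta$ equals $g\circ\beta$, where $g\in H_0$, $\beta$ is horizontal and $[\beta]\le C[\alpha]$;
\item[(ii)] $\ell(\beta-\id)\ge[\beta]$ for each horizontal $\beta$ with $[\beta]\le\delta$;
\item[(iii)] $|\ell(g-\id)|\le C[g]^2$ for each $g\in H$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{add} and \eqref{addc}, for small $Y\in\fh$ we have
$$Y-P(\exp Y\circ\alpha-\id)=-P(\alpha-\id)+O\big((\|Y\|+[\alpha])^2\big).$$
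If $[\alpha]$ is small, the left-hand side maps the ball $\|Y\|\le(\|P\|+1)[\alpha]$ of $\fh$ continuously into itself. Brouwer's theorem gives a fixed point $Y$, and $\beta:=\exp Y\circ\alpha$ satisfies (i).

The set $\Sigma:=\{G\in W:PG=0,\ \|G\|=1\}$ is compact. If $G\in\Sigma$, then $-G\notin W$. So by the Hahn--Banach theorem, some continuous functional is non-negative on $W$ and positive at $G$. A finite positive combination $\ell$ of such functionals satisfies $\ell\ge2$ on $\Sigma$; take $\ell=0$ if $\Sigma$ is empty. Being non-negative on $W$, $\ell$ vanishes on $\fh$.

If (ii) failed for every $\delta$, there would be horizontal maps $\id\ne\beta_\nu\to\id$ with $\ell(\beta_\nu-\id)<[\beta_\nu]$. By Lemma~\ref{L_Cartan} and Proposition~\ref{P_cone}(i), a subsequence of $(\beta_\nu-\id)/[\beta_\nu]$ would converge to a point of $\Sigma$ at which $\ell\le1$. This is impossible.

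Finally, a unit $g$ close to $\id$ equals $\exp Y$ with $Y\in\fh$ small, and then $\|Y\|\le2[g]$ by \eqref{addc}. Since $\ell(Y)=0$, the same estimate gives (iii). Away from $\id$, (iii) is trivial.
\end{proof}

\begin{lemma}\label{L_count}
Let $\cK,\cQ\subset\fS$ be compact, and let $\cQ$ contain no units. There is $M$ such that, if all $\varphi_{(a,b]}$ lie in $\cK$, then at most $M$ pairwise disjoint intervals $(a,b]$ satisfy $\varphi_{(a,b]}\in\cQ$.
\end{lemma}
\begin{proof}
For $\psi,\chi\in\cK$ and $q\in\cQ$ we have $\psi\circ q\circ\chi\ne\chi$, since otherwise $\psi\circ q=\id$ and $q$ is a unit. By compactness, $\|\psi\circ q\circ\chi-\chi\|\ge c>0$. If $(a,b]$ and $(a',b']$ are two of the intervals and $b\le a'$, then $\varphi_{(0,a']}=\varphi_{(b,a']}\circ\varphi_{(a,b]}\circ\varphi_{(0,a]}$. So the corresponding maps $\varphi_{(0,a]}$ form a $c$-separated subset of the compact set $\cK$.
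\end{proof}

\begin{proposition}\label{P_rect}
For each compact $\cK\subset\fS$ there are $\eps,L>0$ with the following property. Suppose that all $\varphi_{(a,b]}$, $0\le a\le b\le N$, lie in $\cK$, and that each $\varphi_j$ is a unit or satisfies $[\varphi_j]\le\eps$. Then there are units $h_0=\id,h_1,\dots,h_N$ such that the maps $\psi_j:=h_j^{-1}\circ\varphi_j\circ h_{j-1}$ satisfy
$$\sum[\psi_j]\le L,\qquad[\psi_j]\le L[\varphi_j],\qquad\psi_j=\id\ \text{ if }\varphi_j\in H.$$
If all units among the $\varphi_j$ lie in $H_0$, then all $h_j$ lie in $H_0$.
\end{proposition}
\begin{proof}
Fix a small $\sigma\in(0,\delta/2]$. Let $\omega$ be a composition of horizontal maps $\beta_i$ with $s:=\sum[\beta_i]\le2\sigma$. If $\sigma$ is small enough, then \eqref{subadd}, \eqref{add} and Lemma~\ref{L_horizontal}(ii) give
\begin{equation}\label{omega}
[\omega]\le2C_0\sigma,\qquad\omega(z_0)\in B,\qquad\ell(\omega-\id)\ge s/2.
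\end{equation}
Decreasing $\sigma$, we may also assume that
$$\mathcal O:=\{\omega\in\fS:[\omega]\le2C_0\sigma,\ \ell(\omega-\id)\ge\sigma/2\}$$
is compact and, by Lemma~\ref{L_horizontal}(iii), contains no units.

Put $K:=\{\alpha(z_0):\alpha\in\cK\}$ and $\cG:=\{g\in H:g(B)\cap K\ne\emptyset\}$. The set $\cG$ is compact and contains $\id$. By Lemma~\ref{L_Cartan}, for $g$ in any fixed compact subset of $H$,
\begin{equation}\label{conj}
[g^{-1}\circ\alpha\circ g]\le C[\alpha]\qquad\text{for all }\alpha\in\Hol(D,D).
\end{equation}

We cut $(0,N]$ into consecutive blocks. In a block starting at $a$, put $g_a:=\id$. We construct $g_j\in\cG$ and horizontal $\beta_j$, for $j=a+1,a+2,\dots$, such that
\begin{equation}\label{gauge}
\varphi_j=g_j\circ\beta_j\circ g_{j-1}^{-1}.
\end{equation}
The block ends as soon as $[\beta_{a+1}]+\dots+[\beta_j]\ge\sigma$ or $j=N$.

If $\varphi_j$ is a unit, take $\beta_j:=\id$ and $g_j:=\varphi_j\circ g_{j-1}$. Otherwise, for $\eps$ small, \eqref{conj} allows us to apply Lemma~\ref{L_horizontal}(i) and write $g_{j-1}^{-1}\circ\varphi_j\circ g_{j-1}=g\circ\beta_j$ with $[\beta_j]\le C[\varphi_j]\le\sigma$. Take $g_j:=g_{j-1}\circ g$. In both cases \eqref{gauge} holds, and the sum of the $[\beta_i]$ in the block is at most $2\sigma$. Since $\varphi_{(a,j]}=g_j\circ\beta_{(a,j]}$, it follows from \eqref{omega} that $g_j$ maps a point of $B$ into $K$. Thus $g_j\in\cG$ and the construction continues. Note that $\eps$ and $C$ depend only on $\cK$.

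For each block $(a,b]$ except possibly the last, $\varphi_{(a,b]}$ lies in the compact set $\cG\circ\mathcal O$, which contains no units. By Lemma~\ref{L_count}, the number of blocks is bounded in terms of $\cK$.

Finally, define $h_j:=g_j\circ h_a$ for $j$ in the block $(a,b]$. Then $\psi_j=h_a^{-1}\circ\beta_j\circ h_a$. Each $h_a$ is a composition of a bounded number of elements of $\cG$, so \eqref{conj} gives $[\psi_j]\le C[\beta_j]$. All assertions follow.
\end{proof}

\begin{lemma}\label{L_reach}
Let $\varphi\in\fS$ and let $K\subset D$ be compact. Suppose that for every $\eta>0$ there is a factorization of $\varphi$ in $\fS$ that stays in $K$ and in which each factor lies in $H_0$ or satisfies $[\varphi_j]\le\eta$. Then $\varphi$ belongs to the evolution family of a Herglotz vector field with values in $W$.
\end{lemma}
\begin{proof}
Take $\eta=1/\nu$ and apply Proposition~\ref{P_rect} to $\cK(\varphi,K)$. Units close to $\id$ lie in $H_0$. So for large $\nu$ we get $\varphi=h^\nu\circ\psi_{(0,N]}$ with $h^\nu\in H_0$, $\sum[\psi_j]\le L$ and $[\psi_j]\le L/\nu$. Adding identity factors, we may assume $N\ge\nu$.

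Partition $[0,1]$ into intervals of lengths proportional to $[\psi_j]+1/N$. Lemma~\ref{L_product} applies with $A=L+1$ and gives a field $(G_t)$. By Proposition~\ref{P_cone}(iii), the distance from $G^\nu_t$ to $W$ tends to $0$ uniformly in $t$. Hence all integrals $\int_s^tG_u\,\di u$ lie in $W$, and $G_t\in W$ for a.e.~$t$.

By \eqref{taut}, we may assume that $h^\nu\to h\in H_0$. Then $\varphi=h\circ\varphi_{0,1}$. The unit $h$ is a finite composition of maps $\exp Y$ with $Y\in\fh$. It remains to continue the field by these constant controls, and then by $0$.
\end{proof}

\begin{lemma}\label{L_chain}
Let $\fS$ be proper and $\varphi\in\fS$. There is a compact set $K\subset D$ such that, for every $\eta>0$, $\varphi$ has a factorization in $\fS$ that stays in $K$ and in which each factor is a unit, is irreducible, or satisfies $[\varphi_j]\le\eta$.
\end{lemma}
\begin{proof}
Take $K$ from the definition of properness and add the points $z_0$ and $\varphi(z_0)$. Let $\mathcal X$ be the set of $\chi\in\fS$ with $\varphi\in\fS\circ\chi$ and $\chi(z_0)\in K$. Write $\chi\preceq\chi'$ if $\chi'=\alpha\circ\chi$ with $\alpha\in\fS$, and denote this unique $\alpha$ by $\chi'/\chi$. By Lemma~\ref{L_triples} and the cancellation law, $\mathcal X$ is compact, the relation $\preceq$ is closed in $\mathcal X^2$, and $\chi'/\chi$ is continuous on it. If $\chi\preceq\chi'$, then $\chi'\preceq\chi$ holds exactly when $\chi'/\chi$ is a unit.

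Let $\mathcal C\subset\mathcal X$ be a maximal set of pairwise comparable elements. It is closed and contains $\id$ and $\varphi$. By the finite intersection property, each non-empty closed subset of $\mathcal C$ has a greatest and a least element.

Let $\mathcal A$ be the set of endpoints of finite chains $\id=\chi_0\preceq\dots\preceq\chi_N$ in $\mathcal C$ whose quotients $\chi_j/\chi_{j-1}$ are of the three permitted kinds. We must show that $\varphi\in\mathcal A$. Let $\chi^*$ be a greatest element of $\overline{\mathcal A}$. For $\chi\in\mathcal A$ close to $\chi^*$ we have $[\chi^*/\chi]\le\eta$, so $\chi^*\in\mathcal A$. If $\varphi\preceq\chi^*$, then $\varphi/\chi^*$ is a unit and we are done.

Otherwise the set $\mathcal U:=\{\chi\in\mathcal C:\chi\not\preceq\chi^*\}$ is non-empty, and it is disjoint from $\mathcal A$. Let $\chi_*$ be a least element of $\overline{\mathcal U}$. Then $\chi^*\preceq\chi_*$. If $\chi_*/\chi^*$ were a unit or irreducible, then $\chi_*$ and all points of $\mathcal U$ close to it would lie in $\mathcal A$, which is impossible. So $\chi_*/\chi^*=\alpha'\circ\alpha$ with non-units $\alpha,\alpha'$.

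By properness, $\chi:=h\circ\alpha\circ\chi^*\in\mathcal X$ for some unit $h$, and $\chi^*\preceq\chi\preceq\chi_*$. Every element of $\mathcal C$ is either $\preceq\chi^*$ or $\succeq\chi_*$. Hence $\chi$ is comparable with all of them, and $\chi\in\mathcal C$ by maximality. But then $\chi\preceq\chi^*$ or $\chi_*\preceq\chi$, so $\alpha$ or $\alpha'$ is a unit. This is a contradiction.
\end{proof}

\subsection{Proof of Theorems~\ref{T_main}, \ref{T_structure} and~\ref{T_general}}
By Theorem~\ref{T_fields}, a tame semigroup admits Loewner-type parametric representation if and only if it is covered by the evolution families it contains. One can then take $\cM=\cM_\fS$.

\begin{proof}[Proof of Theorem~\ref{T_general}]
A member of an evolution family in $\fS$ is infinitely factorizable: subdivide the time interval. Conversely, let $\varphi$ be infinitely factorizable. By Lemmas~\ref{L_lift}(iii) and~\ref{L_reach}, $(\varphi,\lambda(\varphi))$ belongs to an evolution family in $\hS$. Its first component is an evolution family in $\fS$ containing $\varphi$.
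\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_main}]
Suppose that $\fS$ admits the representation, and let $\varphi=\varphi_{s,t}$ for an evolution family in $\fS$. If $\varphi$ is a unit, its factors $\varphi_{s,u}$, $s\le u\le t$, form a path in $H$ from $\id$ to $\varphi$. So $H$ is connected. If $\varphi$ is not a unit, then $\{u:\varphi_{s,u}\in H\}$ and $\{u:\varphi_{u,t}\in H\}$ are disjoint non-empty closed subsets of $[s,t]$. For $u$ in neither of them, $\varphi=\varphi_{u,t}\circ\varphi_{s,u}$ is a composition of two non-units.

For the converse, Lemma~\ref{L_lift} allows us to assume that $\fS$ is closed. Since $H=H_0$ and there are no irreducible elements, Lemma~\ref{L_chain} shows that every $\varphi\in\fS$ satisfies the hypothesis of Lemma~\ref{L_reach}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_structure}]
Again we may assume that $\fS$ is closed. Fix $\varphi\in\fS$, take $K$ from Lemma~\ref{L_chain}, and let $K'\subset D$ be a compact neighbourhood of $K$. Take $\eps,L$ from Proposition~\ref{P_rect} for $\cK:=\cK(\varphi,K')$. Decrease $\eps$ so that $L\eps\le\eps_0$ and so that $[\alpha]\le\eps$ implies $\alpha(K)\subset K'$. The set
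$$\cQ:=\{\alpha\in\cK:[h\circ\alpha]\ge\eps\text{ for all }h\in H\}$$
is compact and contains no units.

Take the factorization of Lemma~\ref{L_chain} for some $\eta<\eps$. Split each irreducible factor $\alpha\notin\cQ$ as $h^{-1}\circ(h\circ\alpha)$ with $[h\circ\alpha]<\eps$. The new factorization stays in $K'$. By Lemma~\ref{L_count}, at most $M$ of its factors lie in $\cQ$, where $M$ does not depend on $\eta$. These factors are irreducible, and they cut the others into at most $M+1$ strings.

Apply Proposition~\ref{P_rect} to each string. This expresses $\varphi$ as a composition of units, irreducible elements, and maps $\psi_j$ with
$$[\psi_j]\le L\eta,\qquad\sum[\psi_j]\le(M+1)L.$$
By \eqref{kob}, the successive images of $B$ in this composition lie in a compact set $K''$ independent of $\eta$. Replace each $\psi_j$ by a map $\exp Y_j$, $Y_j\in W$, given by Proposition~\ref{P_cone}(iii) for $K''$. Holomorphic maps do not increase $k_D$. So the value of the composition at any point of $B$ moves by a distance of at most
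$$\sum_j\max_{w\in K''}k_D\big(\psi_j(w),(\exp Y_j)(w)\big)=o(1)\sum_j[\psi_j],$$
which tends to $0$ with $\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{T_rigid}}
Let $J(\varphi)\in\R\times\C^{N-1}$ be the vector of the first $N$ derivatives of $\varphi$ at $0$, where $N$ is as in the definition of finite determinacy. By hypothesis, $\fS$ contains a map $e^{-T}\psi$ with $T>0$ and $\psi\in\fU_0$. We first find $\Phi_\theta\in\fS$ such that $e^{i\theta}$ takes all values on $\partial\UD$.

For $v=(v_0,\dots,v_{N-1})\in\R\times\C^{N-1}$ near $v^*:=(T,0,\dots,0)$, put $p_v(z):=\sum v_kz^k$ and $\rho_v(x):=\Re p_v(e^{ix})/(2\pi)>0$. Then
$$Y_v(z):=-zp_v(z)=\int_0^{2\pi}X_x(z)\rho_v(x)\,\di x,\qquad\int_0^{2\pi}\rho_v(x)\,\di x=v_0.$$
At $v^*$, the derivative of $\exp Y_v$ with respect to $v_k$ is $-z^{k+1}e^{-T}\int_0^1e^{-kTs}\,\di s$. Composition with $\psi$ acts invertibly on jets. Hence $f(v):=J(\exp Y_v\circ\psi)$ is a local diffeomorphism at $v^*$, and $f(v^*)=J(e^{-T}\psi)$.

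Choose Lipschitz functions $\theta_\nu$ with $\Phi_{\theta_\nu}\to\psi$. Continue $\theta_\nu$ for an additional time $v_0$ by solving $\dot\theta=\nu/\rho_v(\theta)$, and call the result $\theta_{\nu,v}$. On the added interval, $e^{i\theta}$ makes exactly $\nu$ turns. By \eqref{addc}, each turn contributes a factor $\id+Y_v/\nu+O(\nu^{-2})$. Lemma~\ref{L_product} shows that $\Phi_{\theta_{\nu,v^\nu}}\to\exp Y_v\circ\psi$ whenever $v^\nu\to v$. So the continuous maps $v\mapsto J(\Phi_{\theta_{\nu,v}})$ converge to $f$ uniformly near $v^*$. By degree theory, they take the value $f(v^*)$ for large $\nu$. This gives the required $\Phi_\theta\in\fS$.

Write $\Phi_\theta=\varphi_{0,T'}$, where $(\varphi_{s,t})$ is driven by $X_{\theta(t)}$. The only simply connected domains between the slit domain $\Phi_\theta(\UD)$ and $\UD$ are obtained by shortening the slit. So the only right factors of $\Phi_\theta$ in $\fU_0$ are the maps $\varphi_{0,t}$. By assumption, $\Phi_\theta$ belongs to an evolution family in $\fS$. The derivative at $0$ varies continuously along that family, so it passes through all these factors. By cancellation, $\varphi_{s,t}\in\fS$ for $0\le s\le t\le T'$.

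Proposition~\ref{P_cone}(i) now gives $X_x\in\T\fS$ for all $x\in\R$. By Proposition~\ref{P_cone}(ii), (iv) and Theorem~\ref{T_Loewner}, $\fS=\fU_0$. \qed

\subsection{Proof of the corollaries}
\begin{proof}[Proof of Corollary~\ref{C_Lie}]
Let $\fS$ be a semigroup of the stated kind. The set $\fS\cap\Aut(D)$ is a closed subsemigroup of the compact stabilizer of $z_0$, so it is a group and equals $H$. Hence $\T\fS$ is admissible. By Theorems~\ref{T_main} and~\ref{T_fields}, $\fS$ is determined by $\T\fS$.

Now let $W$ be admissible, with group $H$ and Lie algebra $\fh$. Averaging over $H$ gives an $H$-equivariant continuous projection $P:\Hol(D,\C^d)\to\fh$. The closed cone $W_0:=W\cap\ker P$ is $H$-invariant, and $W=\fh+W_0$. By Theorem~\ref{T_Cartan} and compactness, $\|G\|\le-C\Re\operatorname{tr}G'(z_0)$ on $W_0$. Let $\mathcal R$ be the set of solutions $\omega=\varphi_{0,T}$ of \eqref{ODE} with controls in $W_0$. They satisfy
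\begin{equation}\label{det}
\int_0^T\|G_t\|\,\di t\le-C\log|\det\omega'(z_0)|.
\end{equation}
As $H$ normalizes $\mathcal R$, the set $\fS:=H\circ\mathcal R$ is a semigroup.

Suppose $h_\nu\circ\omega_\nu\to\varphi\in\fN$. By Hurwitz's theorem, $\det\varphi'(z_0)\ne0$. So by \eqref{det} we can reparametrize the controls of $\omega_\nu$ to be uniformly bounded on $[0,1]$. Apply Lemma~\ref{L_product} to fine subdivisions of these solutions. By \eqref{addc}, the limit field takes values in $W_0$. As $H$ is compact, $\varphi\in\fS$. Thus $\fS$ is closed, and $W\subset\T\fS$ by Proposition~\ref{P_cone}(ii).

Conversely, let $G\in\T\fS$ and write $\exp(tG)=h_t\circ\omega_t$. By \eqref{det} and \eqref{addc}, $[\omega_t]=O(t)$ and $\omega_t-\id\in W_0+O(t^2)$. Then $h_t\to\id$, and \eqref{add} gives $[h_t]=O(t)$, so that $h_t-\id\in\fh+O(t^2)$. Therefore $tG\in W+O(t^2)$ and $G\in W$.

Finally, $\fS$ is covered by its evolution families. By Theorem~\ref{T_main}, it is of the stated kind.
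\end{proof}

\begin{proof}[Proof of Corollary~\ref{C_chordal}]
We identify $\UH$ with $\UD$. By Example~\ref{E_tame}, $\fC[F]=\fC\cap\fP_\infty[F]$ is tame and proper. Its only unit is $\id$. So it suffices to split a given $\varphi\in\fC[F]\setminus\{\id\}$.

We use three consequences of Nevanlinna's representation. A self-map $\chi$ has the form \eqref{hydro} if and only if $\chi(z)-z=O(1/|z|)$ along a curve tending non-tangentially to $\infty$. A point $y\in\R$ is then a BRFP of $\chi$ if and only if $\int(x-y)^{-2}\di\mu_\chi<+\infty$ and $\int(x-y)^{-1}\di\mu_\chi=0$. If $\chi\in\fC$ maps an open interval continuously into the boundary, then $\mu_\chi$ vanishes there, since univalence excludes poles.

Let $F=\{x_1<\dots<x_n\}$, and let $L_0,\dots,L_n$ be the components of $\R\setminus F$ from left to right. For $\chi\in\fC$ with $\mu_\chi\le\mu_\varphi$, put
$$u_j:=\int\frac{\di\mu_\chi(x)}{x-x_j}\quad(1\le j\le n),\qquad u_0:=u_{n+1}:=0,$$
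and $e_j(\chi):=u_{j+1}-u_j$ for $0\le j\le n$. Such maps $\chi$ form a compact set. The $e_j$ are continuous on it, because $(x-x_j)^{-1}\in L^1(\mu_\varphi)$. We have $\sum e_j=0$, and the integrand of $e_j$ is positive outside $\overline{L_j}$. Since $e_j(\varphi)=0$, it follows that $\mu_\varphi(L_j)>0$ for all $j$.

Hence $\varphi$ maps no $L_j$ continuously into the boundary. Under this hypothesis, \cite[Lemma~5.5]{G1}, applied to $F\cup\{\infty\}$, gives a continuous family $(f_a)_{a\in[0,1]^{n+1}}$ of univalent self-maps with the following properties. The images increase strictly in each variable, from $\varphi(\UH)$ at $a=(0,\dots,0)$ to $\UH$ at $a=(1,\dots,1)$. If $a_j=0$, then $f_a^{-1}\circ\varphi$ maps $L_j$ continuously into the boundary.

Inserting an automorphism, write $\varphi=\psi_a\circ\chi_a$, where $\psi_a(\UH)=f_a(\UH)$ and both factors fix $\infty$ with derivative $1$. Then $\Im z\le\Im\chi_a(z)\le\Im\varphi(z)$. So after a real translation, $\chi_a\in\fC$ and $\mu_{\chi_a}\le\mu_\varphi$. The behaviour of $\psi_a$ along the curve $\chi_a(iy)$ shows that $\psi_a\in\fC$. This normalization is unique, so by compactness $\chi_a$ depends continuously on $a$.

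On the simplex $\{a_j\ge0,\ \sum a_j=1\}$ put $e(a):=(e_j(\chi_a))_j$, and let $e^+$ be its positive part. The map $a\mapsto(a+e^+)/(1+\sum e_j^+)$ has a fixed point, at which $e^+=a\sum e_j^+$. Suppose $e\ne0$ there. Then $e_j>0$ whenever $a_j>0$, while $e_j\ge0$ whenever $a_j=0$. This contradicts $\sum e_j=0$.

So all $u_j$ vanish at this point. Thus $\chi_a\in\fC[F]$, and $\psi_a\in\fC[F]$ by the chain rule. Neither factor is $\id$, because $\varphi(\UH)\subsetneq f_a(\UH)\subsetneq\UH$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C_ball}]
The injective self-maps of $\mathbb B$ form a closed semigroup. Its group of units $\Aut(\mathbb B)$ is connected and transitive, so the semigroup is proper. Every member of an evolution family in $\mathbb B$ has a Runge image. This follows from the Docquier--Grauert theorem \cite{DG}; see \cite{ABW}.

On the other hand, there is an injective holomorphic map $\Psi:\C^d\to\C^d$ whose image is not Runge \cite{Wold}; for $d>2$, take a product with the identity. An increasing union of Runge domains is Runge, so $\Psi(R\mathbb B)$ is not Runge for some $R$. For small $c>0$, the map $c\Psi(Rz)$ is then an injective self-map of $\mathbb B$ that lies in no evolution family.

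By Theorem~\ref{T_main}, there is an irreducible element $\varphi$. Put $\Omega:=\varphi(\mathbb B)$. If $\psi$ is injective and $\Omega\subset\psi(\mathbb B)\subset\mathbb B$, then $\varphi=\psi\circ(\psi^{-1}\circ\varphi)$. One of the two factors is an automorphism, so $\psi(\mathbb B)$ equals $\mathbb B$ or $\Omega$.
\end{proof}

\section{An open problem}\label{S_open}
The proof of Corollary~\ref{C_ball} exhibits no irreducible map. By Theorem~\ref{T_structure}, such maps are exactly what must be added to the Loewner equation in order to generate, up to closure, all injective self-maps of the ball. It would therefore be useful to know how common they are.

\medskip
\noindent\textbf{Open problem.} \textit{Let $d\ge2$. Are the irreducible elements dense in the semigroup of injective holomorphic self-maps of the unit ball of $\C^d$?}

\end{document}
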